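\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\T}{{\cal T}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\ph}{\hat{\bm p}}

\begin{document}

\title{Momentum-dependent Lorentz and CPT tests with spin-polarized solids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The polarized electrons in a rare-earth magnet have momenta of about 20 keV, so a spin-polarized torsion pendulum is a sensitive probe of momentum-dependent Lorentz and CPT violation. We derive the signal for operators of arbitrary mass dimension and evaluate it for the E\"ot-Wash pendulum. Published data then improve the limits on 24 nonrelativistic electron coefficients by four to twelve orders of magnitude, and those on six minimal coefficients by factors of 500 or more. Barring an accidental cancellation, they also give first constraints on 64 coefficients of angular rank three and five.
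\end{abstract}

\maketitle

Lorentz and CPT symmetry hold in every known interaction, but they need not survive in a quantum theory of gravity \cite{ksp}. A violation would reach the laboratory as a set of small background couplings. These are catalogued by the standard-model extension (SME) \cite{ck} and have been sought in many systems \cite{tables}.

For the spin of the electron, the sharpest tests use solids. Bluhm and Kosteleck\'y showed that a spin-polarized torsion pendulum measures the coupling $-\tilde{\bm b}\cdot\bm\sigma$, and they inferred a sensitivity of $10^{-28}$ GeV from early data \cite{bk}. Later experiments \cite{hou,heckel} brought this to $10^{-31}$ GeV. The motion of the Earth has been used to extend the results to further coefficients of the minimal SME \cite{heckel,basson}. All these analyses treat the electrons as being at rest in the pendulum. Most spin couplings in the SME, however, contain powers of the electron momentum \cite{km}. The best limits on the corresponding nonrelativistic coefficients come from hydrogen \cite{kv,maser,nowak}, and a recent review lists all those of angular rank $j\geq3$ as unconstrained \cite{review}.

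In this work, we include the motion of the electrons inside the solid. We obtain the pendulum signal for every power of the momentum and every rank, and we calculate the material properties that govern it. The main result is Table \ref{limits}. The limit on $\tilde{\bm b}$ itself remains that of Ref.\ \cite{heckel}. The gain is in the momentum-dependent couplings, for which the existing pendulum data turn out to be far more restrictive than spectroscopy.

The use of internal momenta to reach such couplings is due to Refs.\ \cite{kl,kv}, which treat atoms and nuclei. The large momentum of $4f$ electrons has been proposed as a probe of spin-independent anisotropy in doped crystals \cite{harabati}, and a similar enhancement has been discussed for highly charged ions \cite{hci}. Our signal formulas are exact at first order in Lorentz violation for axially symmetric magnets. Converting them to limits on individual coefficients requires an atomic model, whose assumptions are stated where they enter.

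We start from the nonrelativistic electron hamiltonian of Refs.\ \cite{km,kv}, with $\hbar=c=1$. As in those works, independent couplings to the electromagnetic field strength are omitted. Writing the spin-weighted harmonics as gradients puts the relevant terms in the form
\begin{align}
\delta h=-\sum_{kjm}|\bm p|^k\,\bm\sigma\cdot\Big[&\T^{0B}_{kjm}\,\ph\nonumber\\
&+\sqrt{\tfrac{2}{j(j+1)}}\,\T^{1B}_{kjm}\bm\nabla\Big]Y_{jm}(\ph).
\label{h}
\end{align}
Here $k$ is even, $j$ is odd, and $\bm\nabla$ is the gradient on the unit sphere. Each coefficient is a difference $\T=g^{\rm NR}-H^{\rm NR}$ of a CPT-odd and a CPT-even part. The $k=0$ term is $-\tilde{\bm b}\cdot\bm\sigma$. The terms of the full hamiltonian not shown have either odd parity or even $j$. The former have no expectation value in the centrosymmetric crystals considered here, and we show below that the latter miss the measured harmonic.

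It is useful to introduce the operators
\begin{align}
O^-_{jm}&=\bm\sigma\cdot[\,j\ph+\bm\nabla\,]Y_{jm},\nonumber\\
O^+_{jm}&=\bm\sigma\cdot[(j+1)\ph-\bm\nabla\,]Y_{jm}.
\end{align}
Then $\delta h=-\sum|\bm p|^k\T^\pm_{kjm}O^\pm_{jm}$, summed also over both signs, with
\begin{align}
\T^{0B}&=j\T^-+(j+1)\T^+,\nonumber\\
\T^{1B}&=\sqrt{j(j+1)/2}\;(\T^--\T^+).
\label{basis}
\end{align}
The operator $O^\pm_{jm}$ has orbital rank $j\pm1$. Since $\delta h$ is a polynomial in $\bm p$, the coefficient $\T^\pm_{kjm}$ exists only for $k\geq j\pm1$.

At first order, the free energy of a magnet changes by the expectation value of $\delta h$ summed over its electrons. Suppose the magnet is axially symmetric about a unit vector $\bm n$, after averaging over grains. Only operators with zero azimuthal index about $\bm n$ then contribute. The addition theorem gives the energy density
\begin{equation}
-\sum\T^\pm_{kjm}\,\mu^\pm_{kj}\,Y_{jm}(\bm n),\qquad
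\mu^\pm_{kj}=\frac1V\Big\langle\sum_i|\bm p_i|^kO^\pm_{j}(i)\Big\rangle,
\end{equation}
where $V$ is the volume and $O^\pm_j$ is $O^\pm_{jm}$ with $Y_{jm}$ replaced by the Legendre polynomial $P_j(\ph\cdot\bm n)$. In particular, $\mu^-_{01}$ is the density of polarized electrons.

Consider now the E\"ot-Wash pendulum \cite{heckel}. It is built from horizontal octagonal rings, each half Alnico and half SmCo$_5$, magnetized so that the flux closes. The $3d$ spins in the four Alnico segments point along directions $\bm n_s$ at $\pm22.5^\circ$ and $\pm67.5^\circ$ from the spin axis $\bm n$ of the pendulum. Those in the SmCo$_5$ segments point along $-\bm n_s$. Thus $\sum_s\bm n_s=4\eta\bm n$ with $\eta=0.65$.

Let $\Delta\mu$ denote the Alnico moment minus the SmCo$_5$ moment, each referred to its own $3d$ spin direction. The number of polarized electrons is $N=\eta V\Delta\mu^-_{01}\simeq10^{23}$, where $V$ is the volume of either material. For odd $j$ the pendulum energy is
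\begin{equation}
U=-\frac{N}{4\eta}\sum_{s,j}F_j(\bm n_s),\qquad F_j=\sum_mu_{jm}Y_{jm},
\end{equation}
where
\begin{equation}
u_{jm}=\sum_{k,\pm}\Pi^\pm_{kj}\T^\pm_{kjm},\qquad
\Pi^\pm_{kj}=\frac{\Delta\mu^\pm_{kj}}{\Delta\mu^-_{01}}.
\label{u}
\end{equation}

A turntable rotates $\bm n$ around the horizon at frequency $\omega$. The experiment records the first harmonic of the torque, and reports it as a horizontal vector $\bm\beta$ defined by $U=-N\bm\beta\cdot\bm n$. To find $\bm\beta$, expand $F_j$ in polar angles $(\theta,\phi)$ about the zenith $\hat{\bm z}$. The only terms that contribute either to the first harmonic on the horizon or to the gradient at the zenith are
\begin{equation}
\sin\theta\,P_j'(\cos\theta)\,(a_1\cos\phi+a_2\sin\phi).
\end{equation}
They give $P_j'(0)\,(a_1,a_2)$ for the former and $P_j'(1)\,(a_1,a_2)$ for the latter. Hence
\begin{equation}
\bm\beta=\sum_j\lambda_j\bm\nabla F_j(\hat{\bm z}),\qquad
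\lambda_j=\frac{P_j'(0)}{P_j'(1)}.
\label{beta}
\end{equation}
We have $\lambda_1=1$, $\lambda_3=-\frac14$, and $\lambda_5=\frac18$. For even $j$, $\lambda_j=0$, as claimed.

The $u_{jm}$ are constant in the Sun-centered frame $(X,Y,Z)$ \cite{tables}. In that frame the zenith has polar angle $\chi=42.34^\circ$ and azimuth $\psi=\Omega T$, where $\Omega$ is the sidereal frequency and $T$ the sidereal time. Neglecting the speed of the Earth, the north and east components of Eq.\ (\ref{beta}) are
\begin{equation}
(\beta_N,\beta_E)=\Big(-\partial_\chi,\frac{\partial_\psi}{\sin\chi}\Big)
\sum_{jm}\lambda_ju_{jm}Y_{jm}(\chi,\psi).
\label{signal}
\end{equation}
The torque therefore contains the frequencies $\omega\pm m\Omega$ with $0\leq m\leq j$. The three frequencies found in Ref.\ \cite{bk} are the case $j=1$.

For $j=1$ we can write $F_1=\bm A\cdot\bm n$, with $A_X-iA_Y=-\sqrt{3/2\pi}\,u_{11}$ and $A_Z=\sqrt{3/4\pi}\,u_{10}$. This is precisely the signal fitted in Ref.\ \cite{heckel}. Doubling the $1\sigma$ upper limits reported there gives $|A_{X,Y}|<3.0\times10^{-31}$ GeV and $|A_Z|<8.8\times10^{-30}$ GeV, or
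\begin{align}
|{\rm Re}\,u_{11}|,\ |{\rm Im}\,u_{11}|&<4.4\times10^{-31}\ {\rm GeV},\nonumber\\
|u_{10}|&<1.8\times10^{-29}\ {\rm GeV}.
\label{u1}
\end{align}

For higher $j$, abbreviate $c=\cos\chi$ and $s=\sin\chi$. A term with $m=0$ gives a constant $\beta_N$, which imitates
\begin{equation}
A_Z=\lambda_j\sqrt{(2j+1)/4\pi}\;P_j'(c)\,u_{j0}.
\end{equation}
The factor multiplying $u_{j0}$ has magnitude $0.485$ for $j=3$ and $0.083$ for $j=5$.

Terms with $m\neq0$ can be constrained with a search for axion dark matter that used 6.7 years of data from the same pendulum \cite{terrano}. That search fitted the template
\begin{equation}
(\beta_N,\beta_E)=-a\,(c\cos\psi,\ \sin\psi)\cos(\omega_aT-\delta)
\label{template}
\end{equation}
at 67\,200 evenly spaced frequencies $\omega_a/2\pi$ between $10^{-8}$ and $10^{-4}$ Hz. Each quadrature had standard deviation $\sigma=1.54\times10^{-31}$ GeV, and no fitted amplitude exceeded $5.32\sigma$.

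By Eq.\ (\ref{signal}), the $\pm m$ terms give $\beta_N=-B_N\cos(m\psi-\delta_0)$ and $\beta_E=-B_E\sin(m\psi-\delta_0)$. Here $B_N=2\lambda_j|u_{jm}|\partial_\chi y$ and $B_E=2\lambda_j|u_{jm}|my/s$, with $y=Y_{jm}(\chi,0)$. Take $\omega_a=(m+1)\Omega$. For $1\leq m\leq5$ this lies in the scanned range, and the template then has no constant part that the removal of laboratory-fixed offsets could affect. We assume uniform sidereal coverage and equal noise in the two components. The mean overlap of signal and template is then $\frac14a(cB_N-B_E)\cos(\delta-\delta_0)$, while the mean square of the template is $\frac14a^2(1+c^2)$. The fit therefore returns $a=|cB_N-B_E|/(1+c^2)\equiv G_{jm}|u_{jm}|$. Using $y\propto s^mP_j^{(m)}(c)$, where the superscript counts derivatives, we find
\begin{align}
G_{jm}={}&\frac{2|\lambda_j|s^{m+1}}{1+c^2}
\sqrt{\frac{2j+1}{4\pi}\frac{(j-m)!}{(j+m)!}}\nonumber\\
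&\times\big|mP_j^{(m)}(c)+cP_j^{(m+1)}(c)\big|.
\end{align}
For $m=1,2,\ldots$ this gives $G_{3m}=0.34$, $0.22$, $0.083$ and $G_{5m}=0.22$, $0.32$, $0.25$, $0.12$, $0.035$.

We add $2\sigma$ to the threshold $5.32\sigma$ and allow for two losses. The nearest scanned frequency is within $0.75$ nHz of $(m+1)\Omega/2\pi$. Over half the 2438-day span the phase then drifts by less than $0.5$ rad, so a fraction $0.87$ or more of the signal survives. Averaging over a single 2800-s measurement preserves at least $0.95$. It follows that $a<1.4\times10^{-30}$ GeV. Together with the $m=0$ results, we obtain for all $m$
\begin{equation}
|u_{3m}|<2\times10^{-29}\ {\rm GeV},\quad
|u_{5m}|<1.1\times10^{-28}\ {\rm GeV},
\label{u35}
\end{equation}
taking one rank at a time. Equations (\ref{u1}) and (\ref{u35}) do not depend on a model of the electronic structure.

It remains to determine the moments $\Pi$. Measure each spin density in units of the common magnetization divided by $\mu_B$. Reference \cite{heckel} gives $f_{\rm A}=0.953\pm0.005$ for Alnico and $f_{\rm Co}=0.81\pm0.03$ for the cobalt in SmCo$_5$. The samarium spin is opposite to that of the cobalt and smaller by a factor $0.36\pm0.075$, so $f_{\rm Sm}=0.29\pm0.06$. The gyrocompass calibration in the same work corresponds to $f_{\rm Sm}=0.30\pm0.04$. The torques were converted to $\bm\beta$ using a net spin content $f_{\rm A}-f_{\rm Co}+f_{\rm Sm}\simeq0.44$, and we keep this normalization fixed. The two $3d$ contributions largely cancel, leaving the samarium $4f$ shell as the main source of the signal.

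We treat this shell as the Hund term $^6H$ of five electrons, with $S=\frac52$, $L=5$, and a common radial function. The radial and angular averages then factorize. Take the quantization axis along the magnetization. The Legendre recurrences give
\begin{align}
O^-_j&=j\sigma_zP_{j-1}-\bm\sigma_\perp\!\cdot\ph\,P'_{j-1},\nonumber\\
O^+_j&=(j+1)\sigma_zP_{j+1}+\bm\sigma_\perp\!\cdot\ph\,P'_{j+1}.
\label{rec}
\end{align}
In terms of the one-electron spin and orbital ladder operators,
\begin{equation}
\bm\sigma_\perp\!\cdot\ph\,P_K'=s_+[l_-,P_K]-s_-[l_+,P_K].
\label{ladder}
\end{equation}
The spin state is fully symmetric, so each electron spin can be replaced by $\bm S/5$. A Fourier transform leaves the angular part of an orbital unchanged, so the usual operator equivalents \cite{stevens} apply in momentum space. Thus $\sum_iP_K$ is diagonal in $L_z=M$, with eigenvalues $q_0=5$ and
\begin{equation}
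q_2=\frac{M^2-10}{45},\qquad q_4=\frac{M^4-25M^2+72}{594}.
\end{equation}
The normalizations follow from the determinant with $l_z=3,2,1,0,-1$, for which $q_2=\frac13$ and $q_4=\frac4{33}$.

The ground level has $J=\frac52$. Its state with $J_z=\frac52$ is annihilated by $J_+$, which requires the amplitudes of $L_z=M$, $S_z=\frac52-M$ to obey $c_{M-1}=-c_M\sqrt{M/(M+5)}$. The probabilities for $M=0,\ldots,5$ are therefore $w_M=(1,6,21,56,126,252)/462$. The expectation values of $\sum_i\sigma_zP_K$ and of the sum of the operators (\ref{ladder}) are, respectively,
\begin{align}
z_K&=\tfrac25\sum_Mw_M(\tfrac52-M)\,q_K(M),\nonumber\\
x_K&=-\tfrac25\sum_Mw_MM(6-M)\,[q_K(M)-q_K(M-1)].
\label{sums}
\end{align}
These give $z_0=-\frac{25}7$, $z_2=-\frac{13}{63}$, $x_2=-\frac{26}{63}$, $z_4=-\frac{325}{7623}$, and $x_4=-\frac{1560}{7623}$. From Eq.\ (\ref{rec}), the values per ion are
\begin{align}
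&\vev{O_1^-,\,O_1^+,\,O_3^-,\,O_3^+,\,O_5^-}\nonumber\\
&\qquad=-\big(\tfrac{25}7,\ \tfrac{52}{63},\ \tfrac{13}{63},\ \tfrac{260}{693},\ \tfrac{65}{7623}\big).
\label{ang}
\end{align}
As a check, the magnetic hyperfine operator is $L_z+\frac12O_1^+$. Dividing its expectation value by $J$ gives $\frac{12}7-\frac{52}{315}=\frac{488}{315}$, the known factor for Sm$^{3+}$ \cite{stevens,ab}.

The exchange field of the cobalt admixes the level $J=\frac72$. It multiplies the above state by $1-\epsilon(S_z-\vev{S_z})$, where $\epsilon\simeq0.2$ is the ratio of the exchange energy to the level spacing. The first-order effect is found by inserting $-2\epsilon(\frac{30}7-M)$ in the sum for $z_K$ and $-2\epsilon(\frac{30}7-M+\frac12)$ in that for $x_K$. The entries of Eq.\ (\ref{ang}) shift by
\begin{equation}
-2\epsilon\,(1.84,\ 0.053,\ 0.52,\ 0.42,\ 0.12),
\label{mix}
\end{equation}
so all five grow in magnitude. The ratio $t=\vev{O_1^+}/\vev{O_1^-}$ is $0.23$ within the ground level and $0.03$ for the admixture. By the Wigner-Eckart theorem these two ratios are the same in every sublevel. The thermal value is a weighted mean of them, and we allow $0\leq t\leq\frac14$.

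The radial moments can be bounded without knowing the wave function. From here on we use atomic units, in which the unit of $\bm p^2$ is $(\alpha m_e)^2=1.39\times10^{-11}$ GeV$^2$. For an $f$ orbital, the lowest eigenvalue of $\bm p^2+\nu^2r^2$ is $9\nu$. Optimizing over $\nu$ gives the first of the Heisenberg and Rellich inequalities
\begin{equation}
\vev{\bm p^2}\geq\frac{81}{4\vev{r^2}},\qquad
\vev{\bm p^4}\geq\Big(\frac{45}4\Big)^2\vev{r^{-3}}^{4/3}.
\end{equation}
For the second, write the reduced radial function as $r^{3/2}v(\ln r)$. Then $\vev{r^{-4}}=\int|v|^2$ and $\vev{\bm p^4}=\int|-v''-2v'+\frac{45}4v|^2$, with both integrals over $\ln r$. The Fourier multiplier $\kappa^2-2i\kappa+\frac{45}4$ has modulus at least $\frac{45}4$, and H\"older's inequality gives $\vev{r^{-4}}\geq\vev{r^{-3}}^{4/3}$.

For Sm$^{3+}$, Hartree-Fock and Dirac-Fock calculations give $\vev{r^2}=0.88$ and $0.97$ \cite{fw}, and hyperfine data give $\vev{r^{-3}}\simeq6.7$ \cite{ab}. Taking $\vev{r^2}\leq1.0$ and $\vev{r^{-3}}\geq6.5$, we obtain
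\begin{equation}
\vev{\bm p^2}_{\rm Sm}\geq20,\qquad\vev{\bm p^4}_{\rm Sm}\geq1500.
\label{rad}
\end{equation}

We can now evaluate the $j=1$ signal. Equations (\ref{basis}) and (\ref{u}) give $u_{1m}=\sum_k(\Pi^{0B}_k\T^{0B}_{k1m}+\Pi^{1B}_k\T^{1B}_{k1m})$, where
\begin{align}
\Pi^{0B}_k&=\frac{\Pi^-_{k1}+\Pi^+_{k1}}3=\frac{(1+t)f_{\rm Sm}\vev{\bm p^k}_{\rm Sm}+D_k}{3\times0.44},\nonumber\\
\Pi^{1B}_k&=\frac{2\Pi^-_{k1}-\Pi^+_{k1}}3=\frac{(2-t)f_{\rm Sm}\vev{\bm p^k}_{\rm Sm}+2D_k'}{3\times0.44}.
\label{pi}
\end{align}
The remainders $D_k$ and $D_k'$ collect everything other than the $4f$ shell. Misalignment of the grains reduces all $j=1$ moments by the same factor as the magnetization, so it is already included in the $f$'s.

The leading part of both remainders is $f_{\rm A}\vev{\bm p^k}_{\rm A}-f_{\rm Co}\vev{\bm p^k}_{\rm Co}$. To estimate it, we use a hydrogenic $3d$ orbital with exponent $\zeta$, for which $\vev{r^{-3}}=\zeta^3/15$, $\vev{\bm p^2}=\zeta^2$, and $\vev{\bm p^4}=9\zeta^4/5$. We assign all the Alnico spin to iron, which understates its momentum because the other magnetic constituents are cobalt and nickel. The values $\vev{r^{-3}}=5.1$ for iron and $6.0$ for cobalt \cite{ab} give
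\begin{equation}
D_2\simeq17.2-16.3,\qquad D_4\simeq557-588.
\end{equation}

Errors common to the two metals largely cancel in these differences. For band effects, the anisotropy of the $3d$ spin density, and core polarization, we allow a net error of $20\%$ of the cobalt term. Thus $D_2,D_2'\geq-2.4$ and $D_4,D_4'\geq-150$. This allowance is an estimate rather than a proved bound, and it is the main theoretical assumption behind the $j=1$ limits.

Its size can be compared with the effect of the polarized $s$ shells, whose momenta are large. A hydrogenic $s$ orbital has $\vev{\bm p^4}\simeq8\pi Z|\Psi(0)|^2$. Per unpaired spin, $4\pi$ times the contact spin density is about $-3$ for iron-group ions and $-1.2$ for rare earths \cite{ab}. The correction to $\vev{\bm p^4}$ is then about $-160$ per spin for all three elements. Its net effect on $D_4$ is about $-70$, within the allowance of $120$.

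We insert the lower bounds (\ref{rad}), the low value $f_{\rm Sm}=0.23$, and the least favorable $t$ and remainders into Eq.\ (\ref{pi}). The result is
\begin{align}
\Pi_2^{0B}&\geq1.6,&\Pi_2^{1B}&\geq2.4,\nonumber\\
\Pi_4^{0B}&\geq140,&\Pi_4^{1B}&\geq230.
\label{lower}
\end{align}
For comparison, the hydrogenic estimate applied to the $4f$ shell gives $\vev{\bm p^2}_{\rm Sm}\simeq43$ and $\vev{\bm p^4}_{\rm Sm}\simeq2900$. With central values and $t=0.2$, this yields $\Pi_2^{0B}\simeq12$ and $\Pi_4^{0B}\simeq740$. Equation (\ref{lower}) is thus conservative by a factor of about five, and a complete cancellation would require an error comparable to the whole cobalt term.

\begin{table}
\caption{\label{limits}Limits on the moduli of electron coefficients in the Sun-centered frame, taken one at a time and rounded upward. The experimental inputs are at the $2\sigma$ level. Each $\T$ entry applies separately to $g^{\rm NR}$ and $H^{\rm NR}$, and to real and imaginary parts. The first two blocks use Eq.\ (\ref{lower}). The last block holds for all $m$ and assumes that the moments are at least a tenth of the values (\ref{bench}).}
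\begin{ruledtabular}
\begin{tabular}{llll}
Coefficient&Unit&This work&Previous\\ \hline
$\T^{0B}_{211}$&GeV$^{-1}$&$2\times10^{-20}$&$7\times10^{-16}$ \cite{kv}\\
$\T^{1B}_{211}$&GeV$^{-1}$&$2\times10^{-20}$&$4\times10^{-16}$ \cite{kv}\\
$\T^{0B}_{210}$&GeV$^{-1}$&$9\times10^{-19}$&$6\times10^{-8}$ \cite{nowak}\\
$\T^{1B}_{210}$&GeV$^{-1}$&$6\times10^{-19}$&$3\times10^{-8}$ \cite{nowak}\\
$\T^{0B}_{411}$&GeV$^{-3}$&$2\times10^{-11}$&$9\times10^{-6}$ \cite{kv}\\
$\T^{1B}_{411}$&GeV$^{-3}$&$1\times10^{-11}$&$5\times10^{-6}$ \cite{kv}\\
$\T^{0B}_{410}$&GeV$^{-3}$&$7\times10^{-10}$&$8\times10^{2}$ \cite{nowak}\\
$\T^{1B}_{410}$&GeV$^{-3}$&$5\times10^{-10}$&$4\times10^{2}$ \cite{nowak}\\ \hline
$\tilde d_X,\ \tilde d_Y$&GeV&$4\times10^{-27}$&$10^{-22}$ \cite{basson}\\
$\tilde g_{DX},\ \tilde g_{DY}$&GeV&$5\times10^{-27}$&$10^{-22}$ \cite{basson}\\
$\tilde d_Z,\ \tilde g_{DZ}$&GeV&$2\times10^{-25}$&$10^{-22}$ \cite{basson}\\ \hline
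$\T^-_{23m}$&GeV$^{-1}$&$5\times10^{-17}$&none\\
$\T^-_{43m}$&GeV$^{-3}$&$4\times10^{-8}$&none\\
$\T^+_{43m}$&GeV$^{-3}$&$3\times10^{-8}$&none\\
$\T^-_{45m}$&GeV$^{-3}$&$2\times10^{-5}$&none\\
\end{tabular}
\end{ruledtabular}
\end{table}

Dividing the limits (\ref{u1}) by the moments (\ref{lower}) gives the first block of Table \ref{limits}, which covers 24 real coefficients. The coefficients $H^{\rm NR}_{211}$ receive contributions from operators of dimension five, whose natural size might be $1/M_{\rm Planck}\simeq8\times10^{-20}$ GeV$^{-1}$. The hydrogen limits fall short of this value by four orders of magnitude. The pendulum limits lie below it.

Taking one coefficient at a time is the usual convention \cite{tables}, but a cancellation against $\tilde{\bm b}$ can also be excluded. In the hydrogen ground state the four moments in Eq.\ (\ref{lower}) are $\Pi_{\rm H}=\frac13$, $\frac23$, $\frac53$, and $\frac{10}3$ \cite{kv}. Suppose that $\tilde{\bm b}$ and one $\T_{k11}$ are both nonzero and cancel in the pendulum. They then fail to cancel in the maser, which bounds $\T_{k11}$ at $\Pi_{\rm H}/(\Pi-\Pi_{\rm H})$ times its previous limit. This factor is below $0.4$ for $k=2$ and below $0.02$ for $k=4$.

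The same moments apply to the minimal SME. Its $j=1$ terms of order $\bm p^2$ involve two standard combinations $\tilde{\bm d}$ and $\tilde{\bm g}_D$ \cite{kl,tables},
\begin{equation}
\delta h\supset\frac{(\tilde{\bm d}\cdot\bm p)(\bm\sigma\cdot\bm p)}{m_e^2}
-\frac{\bm p^2\,\tilde{\bm g}_D\cdot\bm\sigma-(\tilde{\bm g}_D\cdot\bm p)(\bm\sigma\cdot\bm p)}{2m_e^2}.
\end{equation}
The first term has the $0B$ form and the second the $1B$ form. The vector measured by the pendulum is therefore
\begin{equation}
\bm A=\tilde{\bm b}-\alpha^2\Pi^{0B}_2\,\tilde{\bm d}+\tfrac12\alpha^2\Pi_2^{1B}\,\tilde{\bm g}_D,
\end{equation}
which gives the second block of the table. The orbital motion of the Earth also brings these coefficients into the signal \cite{basson}, but with a suppression of order $10^{-8}$. The internal motion suppresses them only by about $10^{-4}$.

The moments with $j\geq3$ are less certain, because they depend on the shape of the spin distribution. As a benchmark we keep only the $J=\frac52$ level of aligned samarium ions. We adopt the exchange energy $2\mu_BH_{\rm ex}=350$ K and the crystal-field parameter $A_2^0\vev{r^2}=-200$ K of Ref.\ \cite{givord}. The sublevel energies in kelvin are then $-250J_z-8.25(3J_z^2-\frac{35}4)$. At 295 K the populations for $J_z=\frac52,\ldots,-\frac52$ are $0.665$, $0.204$, $0.074$, $0.032$, $0.016$, and $0.010$.

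Tensors of rank 1, 3, and 5 are odd in $J_z$. For $J_z=\frac52,\frac32,\frac12$ their relative values are $(1,\frac35,\frac15)$, $(1,-\frac75,-\frac45)$, and $(1,-5,10)$. The thermal average thus multiplies the entries of Eq.\ (\ref{ang}) by $0.78$, $0.36$, and $0.14$, respectively. This predicts $2.8$ polarized electrons per ion, close to the value $2.6$ implied by Ref.\ \cite{heckel}. Using $\Pi^\pm_{kj}=(f_{\rm Sm}/0.44)\vev{\bm p^k}_{\rm Sm}\vev{O^\pm_j}/\vev{O^-_1}$ with $f_{\rm Sm}=0.29$ and the lower values in Eq.\ (\ref{rad}), we find
\begin{align}
\Pi^-_{23}&\simeq0.35,&\Pi^-_{43}&\simeq26,\nonumber\\
\Pi^+_{43}&\simeq48,&\Pi^-_{45}&\simeq0.42.
\label{bench}
\end{align}

The level mixing (\ref{mix}) tends to increase these numbers, and misalignment of the grains decreases them. The aspherical part of the $3d$ spin density may contribute as much or more, with a sign that we have not determined. The last block of Table \ref{limits} therefore assumes only that each net moment has at least a tenth of the magnitude in Eq.\ (\ref{bench}). We cannot exclude a closer cancellation, which would weaken the corresponding limit in proportion. Subject to this condition, Eq.\ (\ref{u35}) constrains 64 real coefficients for the first time. Together with the $j=1$ results and the known limits on $\tilde{\bm b}$, these cover every independent term of Eq.\ (\ref{h}) with $k\leq4$.

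Finally, we note two ways in which the coefficients could be separated. The third harmonic of the turntable frequency receives no contribution from $j=1$. Its geometric factor is $\frac12(\cos67.5^\circ+\cos202.5^\circ)=-0.27$ in place of $\eta$, so its sidereal modulation in the existing raw data would isolate the couplings with $j\geq3$.

The second possibility is to measure the magnetization induced in a paramagnetic salt with a SQUID \cite{ni}, a method whose sensitivity to $\tilde{\bm b}$ was noted in Ref.\ \cite{bk}. In a gadolinium salt the $4f$ shell is half filled, so $q_K=0$ for $K>0$ and only $\T^-_{k1m}$ contributes. No $3d$ subtraction is needed. If the resolution of $10^{-12}$ G reached in Ref.\ \cite{ni} could be maintained for a sidereal signal, the sensitivity to $\T^-_{211}$ would be a few times $10^{-20}$ GeV$^{-1}$. This would test the pendulum limits without their main theoretical assumption.

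\end{document}
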